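\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\rd}{\partial}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bst}{\boldsymbol{t}}
\newcommand{\bsT}{\boldsymbol{T}}
\newcommand{\bsX}{\boldsymbol{X}}
\newcommand{\bszero}{\boldsymbol{0}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\ini}{\mathrm{in}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

\title{Generalized ILW hierarchy: Convergence of scaling limit
to extended lattice GD hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}
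\maketitle

\begin{abstract}
Takasaki derived the extended lattice Gelfand-Dickey (GD) hierarchy
from the generalized intermediate long wave (ILW) hierarchy by a
scaling limit $\nu\to0$, assuming that the rescaled solution is regular
in $\nu$. We show that, for formal solutions, regularity of the initial
value is enough and every solution of the extended hierarchy is such a
limit. The same holds for the equivariant and extended bigraded Toda
hierarchies. Our main result is an analytic version for all orders $N$
and all flows. Given a Lax operator whose coefficients are decaying
Dirichlet series or Laplace transforms on a half-plane, we construct
soliton solutions of the generalized ILW hierarchy, with a growing
number of solitons, that converge to a meromorphic solution of the
extended lattice GD hierarchy with this initial value. For Dirichlet
series, the tau function is $e^{F/\nu}$ times a function with a complete
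Gevrey expansion in $\nu$, and the limit is valid for all times if and
only if the last coefficient of the Lax operator vanishes.
\end{abstract}

\newpage

\section{Introduction}

The intermediate long wave (ILW) equation was introduced as a model of
internal waves at finite depth \cite{Joseph77,KKD78}. Buryak and Rossi
\cite{BR18} found that its hierarchy has a Lax operator made of a shift
and a derivative. Takasaki \cite{Takasaki-ILW} raised the order of the
shift to an arbitrary positive integer $N$ and studied the resulting
generalized ILW hierarchy as a reduction of the lattice KP hierarchy.
The derivative enters with a parameter $\nu$. At $\nu=0$ one is left
with the lattice Gelfand-Dickey (GD) hierarchy, in which every $N$-th
flow is trivial. Logarithmic flows can be put in place of the trivial
ones \cite{Takasaki-GD}, as in the extended 1D and bigraded Toda
hierarchies \cite{CDZ04,Carlet06}. For $N=2$, extensions of this kind
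occur in the extended $2$-spin theory \cite{BR21} and in the theory of
generalized Frobenius manifolds \cite{LQWZ24}.

The main result of \cite{Takasaki-ILW} explains these logarithmic
flows by the substitution $t_{kN}=X_k/\nu$. If a solution of the
generalized ILW hierarchy has a smooth limit as $\nu\to0$ after this
substitution, then the limit solves the extended lattice GD hierarchy.
The existence of the limit is an assumption, which is verified there
for solutions with a fixed number of solitons. A parallel conditional
statement is given for the equivariant bigraded Toda hierarchy of
Milanov and Tseng \cite{MT07}. In the 1D Toda case, Getzler
\cite{Getzler02} had earlier computed the limit of the Hamiltonians as
formal series in the lattice spacing. These works do not decide which
solutions have a limit, which solutions are limits, or whether
the limit is one of actual functions for general data.

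We first answer these questions for power series in the time variables.
The scaling limit exists whenever the initial value is regular in
$\nu$, and every solution of the extended lattice GD hierarchy is such
a limit (Propositions \ref{prop:formal} and \ref{prop:lift}). Both
statements carry over to the bigraded Toda case.

Our main subject is the analytic problem at fixed lattice spacing. We
take an initial Lax operator whose $N$ coefficients are arbitrary
absolutely convergent Dirichlet series without constant term. To it we
attach explicit soliton solutions of the generalized ILW hierarchy, in
which the number of solitons grows as $\nu\to0$. We prove that they
converge, with error $O(\nu)$ and for all flows at once, to the solution
of the extended lattice GD hierarchy with the given initial value
(Proposition \ref{prop:main}). In particular, this solves the analytic
initial value problem for the logarithmic flows. The domain of
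convergence is explicit and puts no restriction on the non-logarithmic
times. The tau functions diverge in general. They behave as
$e^{F/\nu}$ times an asymptotic power series of Gevrey order one,
where $F$ is a potential of the Hopf hierarchy. The convergence of
solutions extends to Laplace transforms of measures
(Corollary \ref{cor:Laplace}).

We also show that the restrictions in this result are needed. The limit
holds for all times exactly when the last coefficient of the Lax
operator vanishes. Otherwise our domain for the first logarithmic
flow is optimal up to a bounded translation of the spatial variable
(Proposition \ref{prop:range}). Moreover, one cannot simply keep the
initial Lax operator fixed as $\nu$ varies. There are initial values for
which the formal solution diverges for every $\nu\ne0$
(Proposition \ref{prop:diverge}).

Two ideas in the construction are borrowed. The use of a growing number
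of solitons in place of given data goes back to Lax and Levermore
\cite{LL83}. Mitchell \cite{Mitchell26} recently applied it to the
small-dispersion limit of the ILW equation, which is the lowest
nontrivial flow of the case $N=1$. He obtains a distributional limit,
and $L^2$ convergence for small time, for a class of real data on the
line. Our data are of a different kind, and neither result contains the
other. The way we read off soliton parameters from a Dirichlet series
follows Gasymov's treatment of Schr\"odinger potentials with only
positive Fourier modes \cite{Gasymov80,PT91}. The convergence proof
itself combines a rough bound for the soliton determinant with the
maximum principle in the complex variable $\nu$.

Section 2 collects the definitions. Section 3 treats formal solutions.
The soliton ensembles are constructed and estimated in Section 4, and
their convergence is proved in Section 5. Section 6 examines the range
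of validity of the limit. The Toda case is dealt with in the appendix.

\section{Generalized ILW and extended lattice GD hierarchies}

We follow the conventions of \cite{Takasaki-ILW}. The lattice spacing
$\hbar\ne0$ is a fixed number, and $\Lambda=e^{\hbar\rd_s}$ shifts $s$
to $s+\hbar$. For $A=\sum_na_n\Lambda^n$, we write $(A)_{\ge0}$ and
$(A)_{<0}$ for the sums over $n\ge0$ and $n<0$, and set $(A)_0=a_0$. A
prime denotes the coefficientwise $s$-derivative. For a function
$f$, let $\Delta_nf(s)=f(s+n\hbar)-f(s)$.

\subsection{Generalized ILW hierarchy}

The lattice KP hierarchy is the system of Sato equations
\beq
  \hbar\frac{\rd W}{\rd t_k}=B_kW-W\Lambda^k=-(L^k)_{<0}W,
  \quad k=1,2,\ldots,
  \label{Sato}
\eeq
where
\[
  W=1+\sum_{n=1}^\infty w_n\Lambda^{-n},\quad
  L=W\Lambda W^{-1},\quad B_k=(L^k)_{\ge0}.
\]
These flows commute \cite{UT84}. Hence any initial value $W_\ini$
determines a unique solution in formal power series of
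$\bst=(t_k)_{k=1}^\infty$.

Write $\log L=W\hbar\rd_sW^{-1}=\hbar\rd_s+\ell$. The operator
\[
  \ell=-\hbar W'W^{-1}
\]
contains only negative powers of $\Lambda$. The $N$-th generalized ILW
hierarchy is defined by the condition $(L^N-\nu\log L)_{<0}=0$, that is,
\beq
  L^N=Q+\nu\ell,\quad
  Q=B_N=\Lambda^N+b_1\Lambda^{N-1}+\cdots+b_N.
  \label{red}
\eeq
Multiplication by $W$ turns this into
\beq
  QW-\nu\hbar W'=W\Lambda^N.
  \label{red-W}
\eeq
For a solution of (\ref{Sato}), it is also equivalent to
$\rd W/\rd t_N=\nu W'$. The non-negative part of (\ref{red-W}) expresses
the $b_j$ as polynomials in $w_1,\ldots,w_N$ and their forward shifts.

In terms of the amplitude $w(z)=1+\sum_{n\ge1}w_nz^{-n}$ of the wave
function, (\ref{red-W}) reads $\calE(z)w(z)=0$, where
\beq
  \calE(z)y=z^Ny+\nu\hbar y'
  -\sum_{j=0}^Nb_jz^{N-j}y(s+(N-j)\hbar),\quad b_0=1.
  \label{E}
\eeq
The Lax equations for $Q-\nu\hbar\rd_s$ are
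$\hbar\,\rd Q/\rd t_k=[B_k,Q]+\nu\hbar B_k'$. Their $\Lambda^0$-part is
\beq
  \frac{\rd b_N}{\rd t_k}=\nu\frac{\rd}{\rd s}(L^k)_0.
  \label{bN}
\eeq

\subsection{Extended lattice GD hierarchy}

The rescaled times $\bsT=(T_k)_{N\nmid k}$ and $\bsX=(X_k)$ are
defined by
\beq
  t_k=T_k\quad(N\nmid k),\qquad t_{kN}=X_k/\nu.
  \label{scaling}
\eeq
The extended lattice GD hierarchy consists of the constraint $L^N=Q$
and the equations
\beq
  \hbar\frac{\rd W}{\rd T_k}=-(L^k)_{<0}W,\quad
  \hbar\frac{\rd W}{\rd X_k}=-k(Q^{k-1}\ell)_{<0}W.
  \label{GD}
\eeq
The logarithmic times of \cite{Takasaki-GD} are $x_{k-1}=kX_k$. In
both hierarchies $X_1$ merely translates $s$, so we set $X_1=0$ in the
main text.

\subsection{Soliton solutions}

Let $I$ be a finite set, let $a_i$ ($i\in I$) be constants, and let
$p_i,q_i$ be distinct nonzero numbers. Put
\[
  e_i=(p_i/q_i)^{s/\hbar}
  \exp\Bigl(\hbar^{-1}\sum_kt_k(p_i^k-q_i^k)\Bigr),\quad
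  c_{ij}=\frac{(p_i-p_j)(q_i-q_j)}{(p_i-q_j)(q_i-p_j)}.
\]
The soliton tau function is
\beq
  \tau=\sum_{I'\subset I}\,\prod_{i\in I'}a_ie_i
  \prod_{\{i,j\}\subset I'}c_{ij}
  =\det\left(\delta_{ij}+a_ie_i\frac{q_i-p_i}{q_i-p_j}\right)_{i,j\in I},
  \label{soliton}
\eeq
where the second expression follows from Cauchy's determinant formula.
The substitution $t_k\to t_k-\hbar z^{-k}/k$ multiplies $e_i$ by
$(z-p_i)/(z-q_i)$. Let $\tau(z)$ denote the result. Then
$w(z)=\tau(z)/\tau$ gives a solution of (\ref{Sato}) \cite{UT84}. It
satisfies (\ref{red}) if
\beq
  p_i^N-q_i^N=\nu\log(p_i/q_i),\quad i\in I,
  \label{pq}
\eeq
because each $e_i$ is then annihilated by $\rd/\rd t_N-\nu\rd_s$
\cite{Takasaki-ILW}.

We need two properties of these solutions. First, $w(z)$ is rational
with at most simple poles at the $q_i$. Since
$c_{ij}(q_i-p_j)/(q_i-q_j)=(p_i-p_j)/(p_i-q_j)$, the sum in
(\ref{soliton}) gives
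\beq
  \Res_{z=q_i}w(z)=(q_i-p_i)a_ie_i\,w(p_i).
  \label{residue}
\eeq
Second, $w(0)=\tau|_{s\to s+\hbar}/\tau$. Under (\ref{pq}), the identity
$\calE(z)w(z)=0$ of rational functions can be evaluated at $z=0$, and
yields
\beq
  b_N=\nu\hbar\,\rd_s\Delta_1\log\tau.
  \label{bN-tau}
\eeq

\begin{remark}
By (\ref{bN-tau}), $b_N$ tends to $0$ whenever $\tau$ has a nonzero
holomorphic limit. Thus all the limits of soliton solutions computed in
\cite{Takasaki-ILW} have $b_N=0$.
\end{remark}

\section{Scaling limit of formal solutions}

\subsection{Existence of limit}

Let $\calA$ be a commutative $\CC[\nu]$-algebra in which $\nu$ is not a
zero divisor. Suppose that it has a derivation $\rd_s$ and a shift
automorphism, which are $\CC[\nu]$-linear and commute. Its elements play
the role of functions that are regular at $\nu=0$. Examples are
$\calR[\nu]$ and $\calR[[\nu]]$, where $\calR$ is an algebra of
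functions of $s$ closed under differentiation and shifts.

If $W_\ini$ has coefficients in $\calA$, the substitution
(\ref{scaling}) a priori gives coefficients in
$\calA[\nu^{-1}][[\bsT,\bsX]]$. Under the reduction condition, no
negative power of $\nu$ actually occurs.

\begin{prop}\label{prop:formal}
Let $W_\ini$ have coefficients in $\calA$ and satisfy (\ref{red}). Then
the solution $W$ of (\ref{Sato}) with this initial value satisfies
(\ref{red}) and has coefficients in $\calA[[\bsT,\bsX]]$. Its reduction
$W^{(0)}$ modulo $\nu$ solves the extended lattice GD hierarchy.
\end{prop}

\begin{proof}
Apply the derivation $\rd/\rd t_N-\nu\rd_s$ to (\ref{Sato}). This gives
homogeneous linear evolution equations for $\rd W/\rd t_N-\nu W'$.
Since this operator vanishes at $\bst=\bszero$, it vanishes identically.
Thus (\ref{red}) holds for all $\bst$.

By (\ref{red}) and a telescoping sum,
\beq
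  L^{kN}=Q^k+\nu G_k,\quad
  G_k=\sum_{i=0}^{k-1}L^{iN}\ell\,Q^{k-1-i}.
  \label{G}
\eeq
As $(Q^k)_{<0}=0$, the Sato equations in the new variables are
\beq
  \hbar\frac{\rd W}{\rd T_k}=-(L^k)_{<0}W,\quad
  \hbar\frac{\rd W}{\rd X_k}=-(G_k)_{<0}W.
  \label{regular}
\eeq
Each coefficient on the right hand sides is a polynomial over $\CC$ in
finitely many $w_n$, $w_n'$ and their shifts. Hence, if all Taylor
coefficients of degree at most $d$ in $(\bsT,\bsX)$ lie in $\calA$, so
do those of degree $d+1$. This proves the assertion on the
coefficients.

Modulo $\nu$ we have $L^N=Q$. Then $Q$ commutes with
$\log L=\hbar\rd_s+\ell$, so $[\ell,Q]=-\hbar Q'$ has no negative
powers of $\Lambda$. Therefore $(G_k)_{<0}=k(Q^{k-1}\ell)_{<0}$ modulo
$\nu$, and (\ref{regular}) becomes (\ref{GD}).
\end{proof}

\begin{remark}
For the 1D Toda case, the relation (\ref{red}) and its first-order
expansion in $\nu$ are the basis of Getzler's computation
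\cite{Getzler02}. Here we use the exact identity (\ref{G}) to control
the solutions.
\end{remark}

Let $v$ denote the reduction of $b_N$ modulo $\nu$. Since
$(Q^k)_0=b_N^k$, (\ref{bN}) gives the Hopf hierarchy
\beq
  \frac{\rd v}{\rd T_k}=0,\quad
  \frac{\rd v}{\rd X_k}=\frac{\rd v^k}{\rd s}.
  \label{Hopf}
\eeq
These equations were observed in \cite{Takasaki-GD}, and for $N=2$
in \cite{BR21}.

\subsection{Lifting of solutions}

Let $\calR$ be an algebra as above on which $\Delta_N$ is surjective.
This is the case for polynomials, for entire functions, and for smooth
functions on the real line when $\hbar$ is real.

\begin{prop}\label{prop:lift}
Every solution of the extended lattice GD hierarchy with coefficients
in $\calR[[\bsT,\bsX]]$ is the scaling limit of a solution of the
generalized ILW hierarchy with coefficients in
$\calR[\nu][[\bsT,\bsX]]$. The latter can be chosen to have the same
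initial value of $Q$.
\end{prop}

\begin{proof}
Let $W_0$ and $Q_0=W_0\Lambda^NW_0^{-1}$ be the initial values of the
given solution. We seek
\[
  W_\ini=W_0Y,\quad Y=1+\nu\sum_{n=1}^\infty y_n\Lambda^{-n},
\]
that satisfies (\ref{red-W}) with $Q=Q_0$. This amounts to
\beq
  [\Lambda^N,Y]=\nu\hbar\,(Y'+W_0^{-1}W_0'Y).
  \label{Y}
\eeq
After division by $\nu$, the coefficient of $\Lambda^{N-n}$ expresses
$\Delta_Ny_n$ through the $y_j$ with $j\le n-N$. Thus we can choose
$y_n\in\calR[\nu]$ successively. By Proposition \ref{prop:formal}, the
solution starting from $W_\ini$ has a limit that solves (\ref{GD}) with
initial value $W_0$. A power series solution of (\ref{GD}) is determined
by its initial value, so this limit is the given solution.
\end{proof}

\section{Soliton ensembles}

From now until the appendix we assume that $\hbar>0$, and write
\[
  \theta=e^{-\hbar}.
\]
When the times take numerical values, only finitely many of them are
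nonzero. Their number is arbitrary, and the estimates in Sections 4 and
5 do not depend on it.

\subsection{Initial data}

Let $\Gamma\subset[1,\infty)$ be closed under addition and have finitely
many elements in each bounded interval. The basic example is
$\Gamma=\{1,2,\ldots\}$. Let $\calD$ be the algebra of formal Dirichlet
series
\[
  f=\sum_{m\in\Gamma\cup\{0\}}f^{[m]}e^{-ms}.
\]
We put $f^{[m]}=0$ for all other $m$. The series whose exponents all
exceed $M$ form an ideal $\calD_{>M}$, which is stable under $\rd_s$
and shifts. The norms
\[
  \|f\|_\sigma=\sum_m|f^{[m]}|e^{-m\sigma}
\]
are submultiplicative.

We fix an initial Lax operator
\beq
  Q_\ini=\Lambda^N+f_1\Lambda^{N-1}+\cdots+f_N,\quad
  f_j\in\calD_{>0},\quad\|f_j\|_\sigma<\infty,
  \label{Qin}
\eeq
independent of $\nu$. For $\Gamma=\{1,2,\ldots\}$, the $f_j$ are
arbitrary holomorphic germs in $e^{-s}$ that vanish at the origin.

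Since $\Delta_N$ is bijective on $\calD_{>0}$, equation (\ref{red-W})
with $Q=Q_\ini$ has a unique solution $W_\ini$ with
$w_n\in\calD_{>0}[\nu]$. In what follows, $W$, $b_N$, $W^{(0)}$ and $v$
refer to the formal solutions that Proposition \ref{prop:formal}
attaches to $W_\ini$, with $\calA=\calD[\nu]$. Modulo $\calD_{>0}$ we
have the trivial solution $W=1$.

The inverse $J$ of $\rd_s\Delta_1$ on $\calD_{>0}$ is given by
\[
  Je^{-ms}=\frac{e^{-ms}}{m(1-\theta^m)}.
\]
Guided by (\ref{bN-tau}), we define
\beq
  \tau=\exp\left(\frac{Jb_N}{\nu\hbar}\right),\quad F=\frac{Jv}{\hbar}.
  \label{tau-F}
\eeq

\begin{remark}
Both hierarchies are invariant under a common complex rescaling of $s$,
$\hbar$ and the times. Thus the lower bound $1$ on the exponents is only
a normalization. Rescaling by $i$ gives the imaginary $\hbar$ of the
physical ILW equation, with complex data whose frequencies are positive.
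\end{remark}

\subsection{Construction}

Let $\nu$ be a nonzero complex number. For $m\in\Gamma$, define
\[
  D_m(z)=(1-\theta^{Nm})z^N-\nu\hbar m,\quad
  \phi_m(z)=\sum_{j=1}^Nf_j^{[m]}z^{N-j}.
\]
The solitons are labelled by pairs $i=(m_i,q_i)$, where $m_i\in\Gamma$
and $q_i$ is one of the $N$ roots of $D_{m_i}$. We set
\[
  p_i=\theta^{m_i}q_i,\quad\log(p_i/q_i)=-\hbar m_i.
\]
Then (\ref{pq}) holds, and $e_i=e^{-m_is}$ at $\bst=\bszero$.

To locate these points, put
\[
  \chi(y)=\frac{y}{1-e^{-y}}=\frac y2+\frac y2\coth\frac y2.
\]
We have $q_i^N=(\nu/N)\chi(N\hbar m_i)$. Since $y\coth y$ is
increasing, $\chi(y)-\chi(\tilde y)\ge(y-\tilde y)/2$ for
$y\ge\tilde y\ge0$, with $\chi(0)=1$. Moreover,
$e^{-y}\chi(y)\le e^{-y/2}$. With
\[
  \rho=(|\nu|/N)^{1/N},\quad\lambda=(1+N\hbar/2)^{-1/N}<1,\quad
  \gamma=\frac{2}{(1-\theta)\hbar|\nu|},
\]
these inequalities give
\begin{gather}
  |p_i|/\rho\le\theta^{m_i/2},\quad\rho/|q_i|\le\lambda,
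  \label{separation}\\
  |D_l(q_i)|\ge|m_i-l|/\gamma\quad\text{for $l\in\Gamma$}.
  \label{D-bound}
\end{gather}
The functions $\chi(y)$ and $e^{-y}\chi(y)$ are strictly monotone.
Together with (\ref{separation}), this shows that all the $p_i$ and
$q_i$ are distinct.

We define the amplitude parameters by
\beq
  a_i=\frac{1}{N\nu\hbar m_i(1-\theta^{m_i})}
  \sum_{0=l_0<\cdots<l_n=m_i}
  \frac{\prod_{r=1}^n\phi_{l_r-l_{r-1}}(\theta^{l_{r-1}}q_i)}
       {\prod_{r=1}^{n-1}D_{l_r}(q_i)}.
  \label{a}
\eeq
The sum is finite and runs over chains of any length $n\ge1$ whose steps
$l_r-l_{r-1}$ lie in $\Gamma$. For $M>0$, let $\tau_M$ be the tau
function (\ref{soliton}) with index set $I_M=\{i:m_i\le M\}$. Let
$W_M=\sum_{n\ge0}w_{M,n}\Lambda^{-n}$, $w_{M,0}=1$, be its dressing
operator. This is an exact solution of the generalized ILW hierarchy.
It has at most $NM$ solitons when $\Gamma=\{1,2,\ldots\}$.

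\begin{prop}\label{prop:match}
As power series in the times, $W_M\equiv W$ and $\tau_M\equiv\tau$
modulo $\calD_{>M}$.
\end{prop}

\begin{proof}
Let $w(z)=\sum_mw^{[m]}(z)e^{-ms}$ be the amplitude of $W_\ini$, and
let $\calE(z)$ be the operator (\ref{E}) with $b_j=f_j$. The equation
$\calE(z)w(z)=0$ is the recursion
\[
  D_m(z)w^{[m]}(z)=\sum_{l<m}\phi_{m-l}(\theta^lz)w^{[l]}(z),\quad
  w^{[0]}=1.
\]
Its solution is
\[
  w^{[m]}(z)=\sum_{0=l_0<\cdots<l_n=m}\,\prod_{r=1}^n
  \frac{\phi_{l_r-l_{r-1}}(\theta^{l_{r-1}}z)}{D_{l_r}(z)}.
\]
For $m>0$, this function vanishes at infinity and has at most simple
poles, at the $q_i$ with $m_i\le m$. The product of $q_i-p_i$ and the
$z$-derivative of $D_{m_i}$ at $q_i$ is $N\nu\hbar m_i(1-\theta^{m_i})$.
Hence
\beq
  \Res_{z=q_i}w^{[m_i]}(z)=(q_i-p_i)a_i.
  \label{a-res}
\eeq
Write $w(z)=1+\sum_i\psi_i/(z-q_i)$ with $\psi_i\in\calD$. We claim that
\beq
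  \psi_i=(q_i-p_i)a_ie^{-m_is}w(p_i).
  \label{psi}
\eeq
The residue of $\calE(z)w(z)=0$ at $q_i$ gives $\calE(q_i)\psi_i=0$.
Since $q_i^N-\nu\hbar m_i=p_i^N$, we have
$\calE(q_i)(e^{-m_is}y)=e^{-m_is}\calE(p_i)y$. Thus $\calE(q_i)$ also
annihilates the right hand side of (\ref{psi}). By (\ref{a-res}), the
difference of the two sides lies in $\calD_{>m_i}$. If it were nonzero,
its lowest exponent $m>m_i$ would satisfy $D_m(q_i)=0$, contrary to
(\ref{D-bound}). This proves (\ref{psi}).

Modulo $\calD_{>M}$, the $\psi_i$ with $i\notin I_M$ vanish, and the
others satisfy
\[
  \psi_i=(q_i-p_i)a_ie^{-m_is}
  \Bigl(1+\sum_{j\in I_M}\frac{\psi_j}{p_i-q_j}\Bigr).
\]
By (\ref{residue}), the residues of the soliton solution at
$\bst=\bszero$ satisfy the same linear system. Its matrix over
$\calD/\calD_{>M}$ is the identity plus a nilpotent matrix. Therefore
$W_M|_{\bst=\bszero}\equiv W_\ini$. Uniqueness for the Sato equations
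over $\calD/\calD_{>M}$ gives $W_M\equiv W$. Finally, $\log\tau_M$ has
no constant term as a Dirichlet series, so (\ref{bN-tau}) and
(\ref{tau-F}) give $\tau_M\equiv\tau$.
\end{proof}

\subsection{Estimates}

Choose numbers $\beta$ and $R$ with
\beq
  \|f_N\|_\sigma\le\beta\le R,\quad R>0.
  \label{betaR}
\eeq
We tie the cutoff $M$ to $\nu$ by
\beq
  M=\frac{M_0}{|\nu|},\quad M_0=\frac{(1-\theta)R}{\hbar}.
  \label{M}
\eeq
Then $|q_i|^N\le R$ for $i\in I_M$. We also put
\[
  |\bsT|_R=\sum_{N\nmid k}R^{k/N}|T_k|,\quad
  |\bsX|_R=\sum_{k\ge2}kR^{k-1}|X_k|,\quad
  \kappa=\frac{5\beta}{(1-\theta)^3R}.
\]

The first estimate shows that only $f_N$ matters for the exponential
growth of the amplitude parameters in $1/|\nu|$. For $0<\delta\le1$, let
\[
  g=\sum_{m\in\Gamma}\Bigl(|f_N^{[m]}|
  +\delta\sum_{j<N}|f_j^{[m]}|\Bigr)e^{-ms},\quad
  C_\delta=\prod_{r=0}^\infty
  \max\Bigl\{1,\frac{(1+R)\theta^r}{\delta}\Bigr\}.
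\]
Only finitely many factors of $C_\delta$ differ from $1$.

\begin{prop}\label{prop:a}
For $m\in\Gamma$ with $m\le M$,
\[
  \sum_{i:\,m_i=m}|a_i|\le C_\delta\,(e^{\gamma g})^{[m]}.
\]
\end{prop}

\begin{proof}
For $|z|^N\le R$, $l\ge0$ and $m'\in\Gamma$,
\[
  |\phi_{m'}(\theta^lz)|
  \le|f_N^{[m']}|+(1+R)\theta^l\sum_{j<N}|f_j^{[m']}|
  \le\max\Bigl\{1,\frac{(1+R)\theta^l}{\delta}\Bigr\}g^{[m']}.
\]
Every step of a chain in (\ref{a}) is at least $1$, so that $l_r\ge r$
and $m-l_r\ge n-r$. The first inequality bounds the numerator by
$C_\delta\prod_rg^{[l_r-l_{r-1}]}$. The second and (\ref{D-bound}) give
$|D_{l_r}(q_i)|\ge(n-r)/\gamma$. The prefactor in (\ref{a}) has modulus
at most $\gamma/(Nm)\le\gamma/(Nn)$. Thus the chains of length $n$
contribute at most $C_\delta\gamma^n(g^n)^{[m]}/(N\,n!)$ to $|a_i|$. It
remains to sum over $n$ and over the $N$ roots.
\end{proof}

\begin{prop}\label{prop:bound}
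The Dirichlet coefficients of $v$ are polynomials in $\bsX$, and
$\|v\|_{\sigma+|\bsX|_R}\le\beta$. For any $\eta,K>0$ there is a
constant $C$ such that
\beq
  \bigl\|e^{-F/\nu}\tau_Mw_{M,n}\bigr\|_{\sigma+|\bsX|_R}
  \le C\,(2R^{1/N})^ne^{(\kappa+\eta)M}
  \label{bound}
\eeq
for all $\nu\ne0$, $n\ge0$, $|\bsT|_R\le K$ and all $\bsX$. The
constant depends only on $N,\hbar,R,\eta,K$ and an upper bound for the
$\|f_j\|_\sigma$.
\end{prop}

\begin{proof}
We write $\|\cdot\|$ for the norm at $\sigma+|\bsX|_R$. By the method
of characteristics, the solution of (\ref{Hopf}) with initial value
$f_N$ is determined by
\beq
  v=\sum_{m\in\Gamma}f_N^{[m]}e^{-ms}
  \exp\Bigl(-m\sum_{k\ge2}kX_kv^{k-1}\Bigr).
  \label{char}
\eeq
Iterate this equation starting from $0$. Each Dirichlet coefficient
stabilizes after finitely many steps to a polynomial in $\bsX$. By
(\ref{betaR}), the iteration preserves the inequality $\|v\|\le\beta$.
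This proves the first assertion, and gives
\beq
  \|F/\nu\|\le\frac{\beta}{(1-\theta)\hbar|\nu|}
  =\frac{\beta M}{(1-\theta)^2R}.
  \label{F-bound}
\eeq

We next estimate $\tau_M(z)=\sum_n\tau_Mw_{M,n}z^{-n}$ on the circle
$|z|=2R^{1/N}$. It is the determinant (\ref{soliton}) with $e_i$
replaced by $\tilde e_i=e_i(z-p_i)/(z-q_i)$. For $i\in I_M$,
\[
  \left|\frac{z-p_i}{z-q_i}\right|\le3,\quad
  |p_i^k-q_i^k|\le R^{k/N},\quad
  |p_i^{kN}-q_i^{kN}|\le kR^{k-1}\hbar|\nu|m_i.
\]
Hence $\|\tilde e_i\|\le3e^{K/\hbar}e^{-m_i\sigma}$. By
(\ref{separation}), we have the convergent expansion
\[
  \frac{q_i-p_i}{q_i-p_j}
  =(1-\theta^{m_i})\sum_{r=0}^\infty(\rho/q_i)^r(p_j/\rho)^r.
\]
Truncate it at $r=d$ and use $\det(1+AB)=\det(1+BA)$. This shows that
$\tau_M(z)$ is the limit in norm, as $d\to\infty$, of
$\det(\delta_{rr'}+H_{rr'})_{0\le r,r'\le d}$, where
\[
  H_{rr'}=\sum_{i\in I_M}(1-\theta^{m_i})a_i\tilde e_i\,
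  (p_i/\rho)^r(\rho/q_i)^{r'}.
\]
Put $u=\gamma\|g\|_\sigma$ and
$C_1=3e^{K/\hbar}C_\delta/(1-\lambda)$. By (\ref{separation}),
Proposition \ref{prop:a} and the inequality
$\|g\|_{\sigma+r\hbar/2}\le\theta^{r/2}\|g\|_\sigma$,
\[
  \sum_{r'}\|H_{rr'}\|
  \le\frac{3e^{K/\hbar}}{1-\lambda}
  \sum_{i\in I_M}|a_i|e^{-m_i(\sigma+r\hbar/2)}
  \le C_1\bigl(\exp(\theta^{r/2}u)-1\bigr).
\]
The norm of a determinant is at most the product of the row sums of the
norms of its entries. For $y\ge0$,
\[
  1+C_1(e^y-1)\le e^y(1+C_1y)\le\exp\bigl(y+\sqrt{C_1y}\,\bigr).
\]
Taking the product over $r$, we find that
\[
  \|\tau_M(z)\|
  \le\exp\left(\frac{u}{1-\theta^{1/2}}
  +\frac{\sqrt{C_1u}}{1-\theta^{1/4}}\right)
  \le C\exp\left(\frac{2u}{1-\theta}\right).
\]
Here $C$ depends only on $C_1$ and $\theta$, because
$1/(1-\theta^{1/2})<2/(1-\theta)$. Now choose $\delta$ so small that
\[
  \frac{2u}{1-\theta}=\frac{4\|g\|_\sigma}{(1-\theta)^3R}M
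  \le\left(\frac{4\beta}{(1-\theta)^3R}+\eta\right)M.
\]
This choice is independent of $\nu$. Cauchy's inequality in $z$ and
(\ref{F-bound}) then give (\ref{bound}).
\end{proof}

\section{Convergence of scaling limit}

\subsection{Dirichlet series}

The right hand side of (\ref{bound}) is exponentially large in
$1/|\nu|$. To obtain a limit from it, we compare with the formal series
\[
  Z_n=e^{-F/\nu}\tau w_n
  =w_n\exp\left(\frac{J(b_N-v)}{\nu\hbar}\right),\quad n\ge0,
\]
where $w_0=1$. By Proposition \ref{prop:formal}, $b_N-v$ is divisible
by $\nu$. It also vanishes at $\bsT=\bsX=\bszero$. Thus $Z_n$ belongs to
$\calD[\nu][[\bsT,\bsX]]$, and we can write
\[
  Z_n=\sum_{r=0}^\infty\nu^rZ_{n,r},\quad\calT=Z_{0,0}.
\]
Note that $Z_{n,0}=\calT w_n^{(0)}$, and that $\calT=1$ at
$\bsT=\bsX=\bszero$. The following is our main result.

\begin{prop}\label{prop:main}
Let $Q_\ini$, $R$ and $M$ be as in (\ref{Qin}), (\ref{betaR}) and
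(\ref{M}), and let
\[
  \Omega=\{(s,\bsT,\bsX):\re s>\sigma+\kappa+|\bsX|_R\}.
\]
\begin{itemize}
\item[(i)] The series $F$ and $Z_{n,r}$ define holomorphic functions on
$\Omega$. The functions $w_n^{(0)}=Z_{n,0}/\calT$ form a meromorphic
solution of the extended lattice GD hierarchy on $\Omega$, with initial
Lax operator $Q_\ini$.
\item[(ii)] For any $\eta,K>0$ there is a constant $C$ such that
\beq
  \Bigl|e^{-F/\nu}\tau_Mw_{M,n}-\sum_{r=0}^{k-1}\nu^rZ_{n,r}\Bigr|
  \le C^{n+k}k!\,|\nu|^k
  \label{Gevrey}
\eeq
for all complex $\nu\ne0$, $n\ge0$ and $k\ge1$, on the set
\beq
  \re s\ge\sigma+\kappa+|\bsX|_R+2\eta,\quad|\bsT|_R\le K.
  \label{set}
\eeq
The constant depends only on $N,\hbar,R,\eta,K$ and an upper bound for
the $\|f_j\|_\sigma$.
\item[(iii)] As $\nu\to0$,
\[
  \tau_M=e^{F/\nu}\bigl(\calT+O(\nu)\bigr),\quad
  w_{M,n}=w_n^{(0)}+O(\nu).
\]
The first relation holds locally uniformly on $\Omega$, and the second
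locally uniformly off the zeros of $\calT$.
\end{itemize}
\end{prop}

\begin{proof}
We first show that each Dirichlet coefficient $Z_n^{[m]}$ is an entire
function of $(\nu,\bsT,\bsX)$. Apply Proposition \ref{prop:match} with a
fixed cutoff $j\ge m$. For $\nu\ne0$, it identifies $Z_n^{[m]}$ with the
corresponding coefficient of $e^{-F/\nu}\tau_jw_{j,n}$. That coefficient
is entire in the times and locally holomorphic in $\nu\ne0$. It is
single-valued, because continuation around $\nu=0$ only permutes the
roots $q_i$. Its Laurent coefficients in $\nu$ are entire functions of
the times. Those of negative order have zero Taylor series, since
$Z_n\in\calD[\nu][[\bsT,\bsX]]$. Hence they vanish, and the singularity
at $\nu=0$ is removable.

Now fix $n$ and a point of the set (\ref{set}). For $j=1,2,\ldots$, put
\[
  P_j(\nu)=\sum_{j-1<m\le j}Z_n^{[m]}e^{-ms}
  =\sum_{r=0}^\infty P_{j,r}\nu^r.
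\]
Let $\tilde P_j(\nu)$ be the same block of the Dirichlet series
$e^{-F/\nu}\tau_Mw_{M,n}$, where $M=M_0/|\nu|$. The constant terms of
both series are $\delta_{n0}$. Proposition \ref{prop:match} gives
\beq
  \tilde P_j(\nu)=P_j(\nu)\quad\text{for $0<|\nu|\le M_0/j$}.
  \label{inside}
\eeq
On the other hand, (\ref{bound}) and (\ref{set}) give
\[
  |\tilde P_j(\nu)|
  \le C(2R^{1/N})^ne^{(\kappa+\eta)M}e^{-(\kappa+2\eta)(j-1)}.
\]
With $A_n=C(2R^{1/N})^ne^{\kappa+2\eta}$, this implies that
\beq
  |\tilde P_j(\nu)|\le A_ne^{-\eta j}\quad\text{for $|\nu|\ge M_0/j$}.
  \label{outside}
\eeq

Both (\ref{inside}) and (\ref{outside}) apply on the circle
$|\nu|=M_0/j$. Cauchy's inequality for the entire function $P_j$
therefore yields
\beq
  |P_{j,r}|\le A_ne^{-\eta j}(j/M_0)^r.
  \label{Pjr}
\eeq
Consequently, the series $Z_{n,r}=\delta_{n0}\delta_{r0}+\sum_jP_{j,r}$
converges uniformly on (\ref{set}). Its sum is holomorphic on $\Omega$,
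and termwise differentiation shows that its Taylor expansion in the
times is the original formal series. The function $F$ is holomorphic on
$\Omega$ by Proposition \ref{prop:bound}. The domain $\Omega$ is convex,
and $\calT$ is not identically zero. Each coefficient of the equations
$L^N=Q$ and (\ref{GD}) involves finitely many shifts. By Proposition
\ref{prop:formal}, it holds for large $\re s$ and small times, and hence
wherever it is defined. This proves (i).

For (ii), we claim that
\beq
  \Bigl|\tilde P_j(\nu)-\sum_{r=0}^{k-1}P_{j,r}\nu^r\Bigr|
  \le(k+1)A_ne^{-\eta j}\left(\frac{j|\nu|}{M_0}\right)^k
  \label{block}
\eeq
for all $\nu\ne0$. If $|\nu|\ge M_0/j$, this follows term by term from
(\ref{outside}) and (\ref{Pjr}). If $|\nu|\le M_0/j$, then by
(\ref{inside}) the expression on the left, divided by $\nu^k$, extends
holomorphically to the whole disc. The maximum principle carries
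(\ref{block}) from the boundary circle to the interior. Summing
(\ref{block}) over $j$ and using $j^k\le k!\,(2/\eta)^ke^{\eta j/2}$,
we obtain (\ref{Gevrey}).

Finally, (iii) follows from (\ref{Gevrey}) with $k=1$, by taking the
ratio of the $n$-th function to the $0$-th.
\end{proof}

\subsection{Laplace transforms}

None of the constants above depends on $\Gamma$. We can therefore pass
to continuous superpositions of exponentials.

\begin{cor}\label{cor:Laplace}
Suppose that the coefficients of $Q_\ini$ are
\[
  f_j(s)=\int_{[1,\infty)}e^{-ms}d\mu_j(m),\quad
  \int e^{-m\sigma}d|\mu_j|(m)<\infty,
\]
where the $\mu_j$ are locally finite complex measures. Let
$\int e^{-m\sigma}d|\mu_N|\le\beta\le R$ and $R>0$. Then the extended
lattice GD hierarchy has a meromorphic solution on $\Omega$ with initial
Lax operator $Q_\ini$. Off the zeros of a nonzero holomorphic function,
it is the locally uniform scaling limit of soliton solutions of the
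generalized ILW hierarchy.
\end{cor}

\begin{proof}
For a positive integer $d$, let
\[
  f_{j,d}(s)=\int e^{-m\sigma}
  e^{-\lceil dm\rceil(s-\sigma)/d}\,d\mu_j(m).
\]
These are Dirichlet series for $\Gamma=d^{-1}\ZZ\cap[1,\infty)$. They
satisfy $\|f_{j,d}\|_\sigma\le\int e^{-m\sigma}d|\mu_j|$, and converge
to $f_j$ for $\re s>\sigma$ by dominated convergence. Let
$Z_{n,0}^{\,d}$ be the functions attached to them by Proposition
\ref{prop:main}. By (\ref{Pjr}), these functions are locally bounded on
$\Omega$, uniformly in $d$. Montel's theorem and a diagonal argument give
a subsequence along which they converge locally uniformly, for every
$n$ and every finite set of times, to functions $Z_{n,0}$.

We have $Z_{0,0}=1$ at $\bsT=\bsX=\bszero$. Hence the ratios
$Z_{n,0}/Z_{0,0}$ are meromorphic. The equations of the hierarchy pass
to the limit, and the initial Lax operator is $Q_\ini$. Let $d=d(\nu)$
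tend to infinity along the subsequence as $\nu\to0$, and take the
soliton solution built from the $f_{j,d(\nu)}$. Since (\ref{Gevrey}) is
uniform in $d$, its coefficients $w_{M,n}$ converge to
$Z_{n,0}/Z_{0,0}$ off the zeros of $Z_{0,0}$.
\end{proof}

By the Paley-Wiener theorem, the corollary applies whenever the
functions $e^sf_j(s)$ belong to the Hardy space $H^2$ of a half-plane
$\re s>\sigma_0$ with $\sigma_0<\sigma$.

\section{Range of validity}

We return to the initial data (\ref{Qin}).

\subsection{Global limit and breaking}

The size of $\Omega$ is governed by the last coefficient $f_N$. This
reflects the actual behaviour of the solution.

\begin{prop}\label{prop:range}
\begin{itemize}
\item[(i)] Suppose that $f_N=0$. Then $F=0$, and $\calT$ and
$\calT w_n^{(0)}$ are holomorphic for $\re s>\sigma$ and all values of
the times. There is a cutoff $M=o(1/|\nu|)$ for which $\tau_M\to\calT$
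and $\tau_Mw_{M,n}\to\calT w_n^{(0)}$ locally uniformly on this whole
domain.
\item[(ii)] Suppose that $f_N\ne0$, and let $m_0$ be its lowest
exponent. Set all times except $X_2$ to zero, and put
\[
  U(S,\alpha)=\{(s,X_2):|X_2|<S,\ \re s>m_0^{-1}\log S+\alpha\}.
\]
There are constants $\alpha_\pm$ with the following properties for all
large $S$. The conclusions of Proposition \ref{prop:main} hold on
$U(S,\alpha_+)$ for a suitable choice of parameters. No solution of the
extended lattice GD hierarchy with initial Lax operator $Q_\ini$ is
meromorphic on $U(S,\alpha_-)$.
\end{itemize}
\end{prop}

\begin{proof}
(i) We can take $\beta=0$. Then $v=0$, $\kappa=0$, and every $R>0$ is
allowed. The functions $Z_{n,0}$ do not depend on $R$, and
$|\bsX|_R\to0$ as $R\to0$. This proves the first assertion. Exhaust the
domain by compact sets $E_l$, where $E_l$ involves the first $l$ times.
Choose $R_l\downarrow0$ so that $E_l\subset\Omega$ for $R=R_l$. Then
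choose $\varepsilon_l\downarrow0$ so that, for $R=R_l$, $k=1$, $n\le l$
and $|\nu|\le\varepsilon_l$, the left hand side of (\ref{Gevrey}) is
less than $1/l$ on $E_l$. The cutoff (\ref{M}) with $R=R_l$ for
$\varepsilon_{l+1}<|\nu|\le\varepsilon_l$ has the required property.

(ii) Put $f=f_N$ and $\beta_0=\|f\|_\sigma$. For $S\ge1$, the norm of
$f$ at $\sigma+m_0^{-1}\log S$ is at most $\beta_0/S$. Apply Proposition
\ref{prop:main} at this abscissa with $\beta=R=\beta_0/S$. Its domain
contains $U(S,\alpha_+)$ with
\[
  \alpha_+=\sigma+5(1-\theta)^{-3}+2\beta_0.
\]

For the second assertion, put
\[
  a=m_0^{-1}\log\bigl(m_0|f^{[m_0]}|S\bigr),\quad
  X_*=\frac{1}{2f'(a)},\quad s_*=a-2X_*f(a).
\]
As $S\to\infty$, we have $|X_*|\sim S/2$ and $s_*=a+1/m_0+o(1)$. Thus,
for large $S$, both $(a,0)$ and $(s_*,X_*)$ lie in the convex domain
\[
  U=\{|X_2|<S,\ \re s>a-1\}=U(S,\alpha_-),
\]
where $\alpha_-=m_0^{-1}\log(m_0|f^{[m_0]}|)-1$. A meromorphic solution
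on $U$ would give a meromorphic continuation of $v$ to $U$. By
(\ref{Hopf}) and analytic continuation, for $b$ near $a$ we would have
$v=f(b)$ at every point of the line $s=b-2X_2f(b)$ in $U$ where $v$ is
holomorphic.

At $(s,X_2)=(s_*,X_*)$, the function $b\mapsto b-2X_2f(b)-s$ is
nonconstant and has a multiple zero at $a$. By Rouch\'e's theorem, it
has at least two zeros near $a$ for every nearby $(s,X_2)$. These zeros
are distinct unless $(s,X_2)$ lies on the curve
$b\mapsto(b-f(b)/f'(b),\,1/(2f'(b)))$. Since $f'(a)\ne0$, the function
$f$ takes different values at them. Thus $v$ would take two different
values at almost every point near $(s_*,X_*)$, which is impossible.
\end{proof}

\subsection{Necessity of cutoff}

The soliton solution $W_M$ reproduces $Q_\ini$ only modulo
$\calD_{>M}$. In general one cannot use the exact initial value
instead, even when it is as simple as possible.

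\begin{prop}\label{prop:diverge}
Let $Q_\ini=\Lambda^N+e^{-s}$, let $\nu\ne0$, and set all times except
$X_2$ to zero. Then at least one coefficient $b_j$ of the formal
solution of the generalized ILW hierarchy is a divergent power series
in $(e^{-s},X_2)$.
\end{prop}

\begin{proof}
Here $\Gamma=\{1,2,\ldots\}$. We write $m=m_i$ and let $C$ denote
constants independent of $m$. Only the chain $l_r=r$ contributes to
(\ref{a}). Since $|D_l(q_i)|\le Cm$ for $l<m$, we have
$|a_i|\ge(Cm)^{-m}$.

Suppose that all $b_j$ converge near the origin. Fix a small $X_2$ such
that $\nu X_2$ is real and negative. By Proposition \ref{prop:match},
the Dirichlet coefficients of $W$ are entire in $X_2$. Their values at
this point give the dressing operator attached to the operator $Q(X_2)$.
Let $\tilde a_i$ be the parameters (\ref{a}) computed from $Q(X_2)$.
Comparing (\ref{a-res}) with (\ref{residue}), we find that
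\[
  \tilde a_i
  =a_i\exp\left(\frac{(p_i^{2N}-q_i^{2N})X_2}{\nu\hbar}\right)
  =a_i\exp\left(-\nu X_2\hbar m^2
  \frac{1+\theta^{Nm}}{1-\theta^{Nm}}\right).
\]
Thus $|\tilde a_i|\ge(Cm)^{-m}\exp(|\nu X_2|\hbar m^2)$.

On the other hand, convergence implies that the polynomials $\phi_l$ of
$Q(X_2)$ satisfy $|\phi_l(z)|\le C^lm$ for $|z|\le|q_i|$. The sum
(\ref{a}) has $2^{m-1}$ terms, and $|D_l(q_i)|\ge1/\gamma$ for $l<m$.
Hence $|\tilde a_i|\le(Cm)^m$. The two bounds contradict each other for
large $m$.
\end{proof}

\section{Conclusion}

We have shown that the scaling limit of \cite{Takasaki-ILW} exists for
every formal solution with a regular initial value, and that it
produces all formal solutions of the extended lattice GD hierarchy.

For Dirichlet series data, the limit is also one of meromorphic
functions, realized by explicit soliton ensembles. The last coefficient
of the Lax operator controls both the singular factor $e^{F/\nu}$ of the
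tau function and the domain of validity. If it vanishes, the tau
functions converge for all times. If it does not, the limit breaks down
together with a solution of the Hopf equation.

Our analytic results require decay at one end of the $s$-plane, and they
do not describe the soliton ensembles after breaking. For the bigraded
Toda hierarchy we have obtained only the formal statements, which are
given below.

\appendix

\section{Equivariant Toda hierarchy}

\subsection{Reduction and rescaled times}

The 2D Toda hierarchy \cite{UT84} has a second dressing operator
$\bar W=\sum_{n\ge0}\bar w_n\Lambda^n$, with $\bar w_0$ invertible, and
a second Lax operator $\bar L=\bar W\Lambda\bar W^{-1}$. Its commuting
flows are
\beq
\begin{aligned}
  \hbar\frac{\rd W}{\rd t_k}&=-(L^k)_{<0}W,&
  \hbar\frac{\rd W}{\rd\bar t_k}&=(\bar L^{-k})_{<0}W,\\
  \hbar\frac{\rd\bar W}{\rd t_k}&=(L^k)_{\ge0}\bar W,&
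  \hbar\frac{\rd\bar W}{\rd\bar t_k}&=-(\bar L^{-k})_{\ge0}\bar W.
\end{aligned}
\label{Toda}
\eeq
Put $\bar\ell=-\hbar\bar W'\bar W^{-1}$, which has no negative powers of
$\Lambda$. The equivariant bigraded Toda hierarchy of type $(N,\bar N)$
\cite{MT07,Takasaki-ILW} is defined by
\beq
  L^N-\nu\ell=\bar L^{-\bar N}-\nu\bar\ell.
  \label{Toda-red}
\eeq
Let $Q$ denote this common value. It contains only the powers
$\Lambda^{-\bar N},\ldots,\Lambda^N$. The rescaling of
\cite{Takasaki-ILW} is
\[
  t_{kN}=T_{kN}+X_k/\nu,\quad\bar t_{k\bar N}=X_k/\nu,
\]
with $t_k=T_k$ and $\bar t_k=\bar T_k$ for the remaining times.

The extended bigraded Toda hierarchy \cite{Carlet06}, in the
normalization of \cite{Takasaki-ILW}, consists of the constraint
$L^N=\bar L^{-\bar N}=Q$, the equations (\ref{Toda}) in $T_k$ and
$\bar T_k$, and
\beq
  \hbar\frac{\rd W}{\rd X_k}
  =-k\bigl(Q^{k-1}(\ell-\bar\ell)\bigr)_{<0}W,\quad
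  \hbar\frac{\rd\bar W}{\rd X_k}
  =k\bigl(Q^{k-1}(\ell-\bar\ell)\bigr)_{\ge0}\bar W.
  \label{EBTH}
\eeq

\subsection{Existence of limit and lifting of solutions}

Let $\calA$ and $\calR$ be as in Section 3.

\begin{prop}
\begin{itemize}
\item[(i)] Let $W_\ini$ and $\bar W_\ini$ have coefficients in $\calA$,
with $\bar w_0$ a unit, and satisfy (\ref{Toda-red}). Then the solution
of (\ref{Toda}) satisfies (\ref{Toda-red}) and has coefficients in
$\calA[[\bsT,\bar{\bsT},\bsX]]$. Its reduction modulo $\nu$ solves the
extended bigraded Toda hierarchy.
\item[(ii)] If $\Delta_N$ and $\Delta_{\bar N}$ are surjective on
$\calR$, every solution $(W,\bar W)$ of the extended bigraded Toda
hierarchy with coefficients in $\calR[[\bsT,\bar{\bsT},\bsX]]$ arises in
this way with $\calA=\calR[\nu]$.
\end{itemize}
\end{prop}

\begin{proof}
(i) By (\ref{Toda}), the negative and non-negative parts of
(\ref{Toda-red}) say that the derivation
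$\rd/\rd t_N+\rd/\rd\bar t_{\bar N}-\nu\rd_s$ annihilates $W$ and
$\bar W$ respectively. As in Proposition \ref{prop:formal}, this
condition propagates from the initial time. Along with (\ref{G}), we
now have
\[
  \bar L^{-k\bar N}=Q^k+\nu\bar G_k,\quad
  \bar G_k=\sum_{i=0}^{k-1}\bar L^{-i\bar N}\bar\ell\,Q^{k-1-i}.
\]
All these products are defined because $Q$ has finitely many terms.
Since $\nu\,\rd/\rd X_k=\rd/\rd t_{kN}+\rd/\rd\bar t_{k\bar N}$, the
terms $Q^k$ cancel, and
\[
  \hbar\frac{\rd W}{\rd X_k}=-(G_k-\bar G_k)_{<0}W,\quad
  \hbar\frac{\rd\bar W}{\rd X_k}=(G_k-\bar G_k)_{\ge0}\bar W.
\]
The coefficients on the right hand sides of these equations and of
(\ref{Toda}) are polynomials over $\CC$ in the $w_n$, $\bar w_n$,
$\bar w_0^{-1}$, their derivatives and their shifts. Induction on the
degree in the times shows that all Taylor coefficients lie in $\calA$.
Modulo $\nu$ we have $[\ell,Q]=[\bar\ell,Q]=-\hbar Q'$. Hence
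$\ell-\bar\ell$ commutes with $Q$, and
$G_k-\bar G_k=kQ^{k-1}(\ell-\bar\ell)$. This gives (\ref{EBTH}).

(ii) Let $W_0$, $\bar W_0$ and $Q_0$ be the initial values of the given
solution. Construct $W_\ini=W_0Y$ from (\ref{Y}). Similarly, put
$\bar W_\ini=\bar W_0\bar Y$, where
$\bar Y=1+\nu\sum_{n\ge1}\bar y_n\Lambda^n$ is required to satisfy
\[
  [\Lambda^{-\bar N},\bar Y]
  =\nu\hbar\,(\bar Y'+\bar W_0^{-1}\bar W_0'\bar Y).
\]
After division by $\nu$, the coefficient of $\Lambda^{n-\bar N}$
expresses $\bar y_n(s-\bar N\hbar)-\bar y_n(s)$ through the $\bar y_j$
with $j\le n-\bar N$. Thus there is a solution over $\calR[\nu]$. For
these initial values, both sides of (\ref{Toda-red}) equal $Q_0$. By
(i) and uniqueness of power series solutions, the scaling limit is the
given solution.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Joseph77}
R.~I.~Joseph,
Solitary waves in a finite depth fluid,
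J. Phys. A: Math. Gen. {\bf 10} (1977), L225--L227.

\bibitem{KKD78}
T.~Kubota, D.~R.~S.~Ko and L.~D.~Dobbs,
Weakly-nonlinear, long internal gravity waves in stratified fluids of
finite depth,
J. Hydronautics {\bf 12} (1978), 157--165.

\bibitem{BR18}
A.~Buryak and P.~Rossi,
Simple Lax description of the ILW hierarchy,
SIGMA {\bf 14} (2018), 120.

\bibitem{Takasaki-ILW}
K.~Takasaki,
Generalized ILW hierarchy: Solutions and limit to extended lattice GD
hierarchy,
arXiv preprint, November 2022.

\bibitem{Takasaki-GD}
K.~Takasaki,
Extended lattice Gelfand-Dickey hierarchy,
arXiv:2203.06621.

\bibitem{CDZ04}
G.~Carlet, B.~Dubrovin and Y.~Zhang,
The extended Toda hierarchy,
Moscow Math. J. {\bf 4} (2004), 313--332.

\bibitem{Carlet06}
G.~Carlet,
The extended bigraded Toda hierarchy,
J. Phys. A: Math. Gen. {\bf 39} (2006), 9411--9435.

\bibitem{BR21}
A.~Buryak and P.~Rossi,
Extended $r$-spin theory in all genera and the discrete KdV hierarchy,
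Adv. Math. {\bf 386} (2021), 107794.

\bibitem{LQWZ24}
S.-Q.~Liu, H.~Qu, Y.~Wang and Y.~Zhang,
Solutions of the loop equations of a class of generalized Frobenius
manifolds,
arXiv:2402.00373.

\bibitem{MT07}
T.~E.~Milanov and H.-H.~Tseng,
Equivariant orbifold structures on the projective line and integrable
hierarchies,
arXiv:0707.3172.

\bibitem{Getzler02}
E.~Getzler,
The equivariant Toda lattice, II,
arXiv:math/0209110.

\bibitem{LL83}
P.~D.~Lax and C.~D.~Levermore,
The small dispersion limit of the Korteweg-de Vries equation. I,
Comm. Pure Appl. Math. {\bf 36} (1983), 253--290.

\bibitem{Mitchell26}
M.~D.~Mitchell,
The small-dispersion limit of the intermediate long wave equation via
semiclassical soliton ensembles,
arXiv:2602.03063.

\bibitem{Gasymov80}
M.~G.~Gasymov,
Spectral analysis of a class of second-order non-self-adjoint
differential operators,
Funct. Anal. Appl. {\bf 14} (1980), 11--15.

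\bibitem{PT91}
L.~A.~Pastur and V.~A.~Tkachenko,
An inverse problem for a class of one-dimensional Schr\"odinger
operators with a complex periodic potential,
Math. USSR-Izv. {\bf 37} (1991), 611--629.

\bibitem{UT84}
K.~Ueno and K.~Takasaki,
Toda lattice hierarchy,
Adv. Stud. Pure Math. {\bf 4} (1984), 1--95.

\end{thebibliography}

\end{document}
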